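\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\zs}{\zeta^{\star}}
\newcommand{\ve}{\boldsymbol}
\begin{document}
\title{Multiple zeta-star values that are rational multiples of Riemann zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, in every weight and depth, the motivic multiple zeta-star values with first entry at least $3$ that are rational multiples of a Riemann zeta value. We do the same for the individual terms of the Bowman-Bradley sums. The proof combines a formula for Brown's derivations with the order structure of the real zeta-star values. The formula also yields a two-parameter extension of a conjecture of Maesaka of Bowman-Bradley type.
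\end{abstract}
\maketitle

\section{Introduction}
An index $\ve{k}=(k_1,\ldots,k_n)$ of positive integers with $k_1\ge2$ has weight $w=k_1+\cdots+k_n$. Its multiple zeta value (MZV) and multiple zeta-star value (MZSV) are
\[
\zeta(\ve{k})=\sum_{m_1>\cdots>m_n>0}\frac1{m_1^{k_1}\cdots m_n^{k_n}},\qquad
\zs(\ve{k})=\sum_{m_1\ge\cdots\ge m_n>0}\frac1{m_1^{k_1}\cdots m_n^{k_n}}.
\]
Braces with an exponent will indicate repetition.

Several families of MZSVs lie in $\Q\zeta(w)$, and hence in $\Q\pi^w$ when $w$ is even. This is true of $\zs(\{2k\}^n)$ (Hoffman~\cite{Hof}), of $\zs(\{2,\{1\}^m\}^n,1)$ (Ohno-Wakabayashi~\cite{OW}, Zlobin~\cite{Zlo}) and of $\zs(\{3,1\}^n)$ (Zlobin~\cite{Zlo}, Muneta~\cite{Mun}). Consider next the indices
\begin{equation}\label{eq:BB}
(\{2\}^{m_0},3,\{2\}^{m_1},1,\ldots,\{2\}^{m_{2n-2}},3,\{2\}^{m_{2n-1}},1,\{2\}^{m_{2n}}).
\end{equation}
For fixed $n$ and $w$, their MZVs add up to an element of $\Q\pi^w$ by Bowman-Bradley~\cite{BowBra}, and so do their MZSVs by Kondo-Saito-Tanaka~\cite{KST}. Zhao~\cite{Zhao} proved finer statements conjectured in~\cite{ITTW}, which show that certain single terms already lie in $\Q\pi^w$.

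It is natural to ask for all indices with this property. For MZVs the question goes back to Borwein-Bradley-Broadhurst~\cite{BBB}, and Hirose-Sato~\cite{HS} checked the expected answer up to weight $22$. We study it for the motivic values $\zeta^{\star,\mot}(\ve{k})$ in the sense of Brown~\cite{Bro}. Every relation among motivic values holds for the real ones, and the period conjecture asserts the converse.

\begin{thm}[Main Theorem]\label{thm:main}
We have $\zeta^{\star,\mot}(\ve{k})\in\Q\zeta^{\mot}(w)$ for the following indices, where $k,n\in\Z_{\ge1}$ and $m\in\Z_{\ge0}$:
\begin{enumerate}
\item $(\{2k\}^n)$;
\item $(k+1)$ and $(\{2,\{1\}^m\}^n,1)$;
\item $(\{\{2\}^m,3,\{2\}^m,1\}^n)$ and $(\{\{2\}^m,3,\{2\}^m,1\}^n,\{2\}^{m+1})$;
\item $(\{2,1,2,1,1,1\}^n,2,1,1)$.
\end{enumerate}
Conversely, suppose that $k_1\ge3$ or that $\ve{k}$ has the form \eqref{eq:BB}. If $\zeta^{\star,\mot}(\ve{k})\in\Q\zeta^{\mot}(w)$, then $\ve{k}$ is in this list.
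\end{thm}

Half of the indices of each weight $w\ge3$ have $k_1\ge3$. Among them, the only ones with the property are therefore $(w)$, $(\{2k\}^n)$, $(\{3,1\}^n)$ and $(\{3,1\}^n,2)$. We expect the list to be complete for the remaining indices with $k_1=2$, but we do not prove this.

The family (4) belongs to a second theorem of Bowman-Bradley type, which we state for real numbers. For $e_1,\ldots,e_n\ge2$, put
\[
Z(e_1,\ldots,e_n)=\zs(2,\{1\}^{e_1-2},\ldots,2,\{1\}^{e_n-2},1).
\]

\begin{thm}\label{thm:Mae}
For all $l,m,n\in\Z_{\ge0}$, we have
\[
\sum_{\ve{e}}Z(\ve{e})\in\Q\pi^{2l+4m+8n+4},
\]
where $\ve{e}$ runs over all sequences obtained from $(3,\{5,3\}^n)$ by inserting $l$ twos and $m$ fours in arbitrary places.
\end{thm}

The cases with $lm=0$, including the family (4), were conjectured by Maesaka~\cite{Mae}; we have not found a proof of them in the literature.

Brown's derivations were computed on MZSVs by Glanois~\cite{Gla}, and Charlton~\cite{Cha} used blocks and reflections to show that they vanish on special indices. For the converse we must show that they do \emph{not} vanish, in spite of the many relations among MZSVs. We do this by passing to real numbers. Li~\cite{Li} and Hirose-Murahara-Onozuka~\cite{HMO} showed that MZSVs are ordered lexicographically. A quantitative form of this fact allows us to determine the signs of the sums produced by the derivations.

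\section{Reduction to a statement on real numbers}
\subsection{Brown's motivic setup}
All words are in the letters $0$ and $1$, and a bar interchanges the two letters.

\begin{defn}
A word is \emph{admissible} if it begins with $10$. For the admissible word $a=10^{k_1-1}\cdots10^{k_n-1}$, put $S(a)=\zs(\ve{k})$ and $S^{\mot}(a)=\zeta^{\star,\mot}(\ve{k})$. The \emph{blocks} of a word are the pieces obtained by cutting it between every two equal adjacent letters.
\end{defn}

Let $I^{\mot}(a_0;a_1\cdots a_N;a_{N+1})$ be the motivic iterated integral of the forms $dt/(t-a_i)$ along a path between unit tangential base points at $a_0,a_{N+1}\in\{0,1,\infty\}$. Thus $\zeta^{\mot}(\ve{k})=(-1)^nI^{\mot}(0;10^{k_n-1}\cdots10^{k_1-1};1)$.

For odd $r\ge3$, choose a linear form $\phi_r$ on the motivic periods of weight $r$ that kills all products and sends $\zeta^{\mot}(r)$ to $1$. The value $\phi_rI^{\mot}(x;b;y)$ is independent of the path and additive under composition of paths. Composing Brown's operator $D_r$ with $\phi_r$ gives the derivation
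\begin{multline}\label{eq:D}
\partial_rI^{\mot}(a_0;a_1\cdots a_N;a_{N+1})=\sum_{i=0}^{N-r}\phi_rI^{\mot}(a_i;a_{i+1}\cdots a_{i+r};a_{i+r+1})\\
\times I^{\mot}(a_0;a_1\cdots a_ia_{i+r+1}\cdots a_N;a_{N+1}).
\end{multline}
By \cite[Theorem~3.3]{Bro}, a linear combination of motivic MZVs of weight $w$ lies in $\Q\zeta^{\mot}(w)$ if and only if it is killed by $\partial_r$ for all odd $r$ with $3\le r\le w-2$ and all choices of $\phi_r$.

\subsection{The function $H$}
\begin{defn}
For a word $b$ of length $r$ and a letter $x$, put
\[
c(b)=\phi_rI^{\mot}(0;b;1),\qquad H(xb)=\phi_rI^{\mot}(\infty;b;x).
\]
\end{defn}

The cyclic symmetry below is a form of an identity of Drinfeld~\cite{Dri}.

\begin{lem}\label{lem:H}
The function $H$ is invariant under rotation, reversal and the bar. It vanishes on $0^{r+1}$ and $1^{r+1}$, and $c(b)=H(b1)-H(b0)$.
\end{lem}

\begin{proof}
Along a small loop around $\infty$, the integral of any word of length $N$ is $\tau^N/N!$, where $\tau$ is the motivic $\pm2\pi i$. Applying \eqref{eq:D} to a word $xby$ of length $r+1$ along this loop gives $0=\tau\bigl(H(yxb)-H(xby)\bigr)$. This proves invariance under rotation. The last formula follows by composing paths, and the integral of a constant word is a product. These properties determine $H$ from $c$. The other two symmetries follow because $c$ is invariant under reversal and $c(\bar b)=-c(b)$.
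\end{proof}

\begin{lem}\label{lem:values}
\begin{enumerate}
\item We have $H(10^r)=0$ and $H(10^{k-1}10^{r-k})=(-1)^k\binom{r-1}{k-1}$ for $1\le k\le r$. In particular, $H(0011)=-1$ and $H(0101)=2$.
\item For $r=5$, all nonzero values of $H$ are given, up to symmetry, by
\[
\begin{array}{c|cccccc}
b&000011&000101&001001&000111&001011&010101\\\hline
H(b)&-1&4&-6&1&-3/2&6.
\end{array}
\]
\item For $r=2n+1$, we have $H\bigl((10)^n01\bigr)\ne H\bigl((10)^{n+1}\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $c(0^r)=0$ and $c(0^i10^{r-1-i})=(-1)^{i+1}\binom{r-1}{i}$. Zagier's formula~\cite{Zag}, in its motivic form~\cite{Bro}, gives
\[
c\bigl((01)^n0\bigr)=2,\qquad c\bigl((10)^n0\bigr)=2-4n(1-4^{-n}).
\]
Hence the two sides in (3) differ by $4n(1-4^{-n})$. Part (2) follows from (1) and the values $c(11000)=2$, $c(10100)=-11/2$, $c(01010)=2$.
\end{proof}

\subsection{The derivations on MZSVs}
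\begin{defn}
Let $a=a_0\cdots a_{w-1}$ be admissible and let $r$ be odd with $3\le r\le w-2$. Put $a_w=\bar a_{w-r}$. The words $W_j=a_j\cdots a_{j+r}$ for $0\le j\le w-r$ are the \emph{windows}, and $W_{w-r}$ is the \emph{final} window. A window is \emph{active} if its first and last letters differ. Write $H_j=H(W_j)$ and $p_j=a_0\cdots a_{j-1}$, and put
\[
S_i=S(a_0\cdots a_ia_{i+r+1}\cdots a_{w-1}),\qquad E_r=\sum_{i=0}^{w-r-1}(H_{i+1}-H_i)S_i.
\]
If the word in $S_0$ is not admissible, then $H_1=H_0$ and that term is omitted.
\end{defn}

\begin{prop}\label{prop:der}
The element $\partial_rS^{\mot}(a)$ is given by the sum defining $E_r$, with $S$ replaced by $S^{\mot}$.
\end{prop}

\begin{proof}
The substitution $t\mapsto1/t$ in the integral for an MZSV gives
\[
S^{\mot}(a)=I^{\mot}(1;a_1\cdots a_{w-1}1;\infty)-I^{\mot}(1;a_1\cdots a_{w-1}0;\infty).
\]
Apply \eqref{eq:D} and use $\phi_rI^{\mot}(x;b;y)=H(by)-H(xb)$ for letters $x,y$. The terms with $i\le w-r-2$ are as stated. Put $b=a_{w-r}\cdots a_{w-1}$ and $Y_y=I^{\mot}(1;a_1\cdots a_{w-r-1}y;\infty)$. For the integral with last letter $y$, the two remaining terms add up to
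\[
-H_{w-r-1}Y_y+H(by)(Y_y-Y_{a_{w-r}}).
\]
The difference between the cases $y=1$ and $y=0$ is $(H_{w-r}-H_{w-r-1})(Y_1-Y_0)$, as required.
\end{proof}

For an admissible word $p$ and any word $q$, put
\[
\Delta(p,q)=S(p1q)-S(p0q),\qquad \sigma(p,q)=S(p10q)-S(p01q).
\]
With $\Delta_j=\Delta(p_j,a_{j+r+1}\cdots a_{w-1})$, we have $S_{j-1}-S_j=(a_{j+r}-a_j)\Delta_j$. Also $S_0=S_1$ whenever $S_0$ is defined. Summation by parts therefore gives, for every constant $C$,
\begin{equation}\label{eq:E}
E_r=(C-H_0)S_1+\sum_{j=2}^{w-r-1}(H_j-C)(a_{j+r}-a_j)\Delta_j+(H_{w-r}-C)S(p_{w-r}),
\end{equation}
and likewise for $\partial_rS^{\mot}(a)$. Only active windows contribute to the sum. If $W_j$ and $W_{j+1}$ are active and not final, and $a_j\ne a_{j+1}$, then $S_{j-1}-S_{j+1}=(-1)^{a_j}\sigma(p_j,q)$ for some $q$.

\subsection{Reduction of the main theorem}
\begin{prop}\label{prop:if}
The first assertion of Theorem~\ref{thm:main} holds for the families \textup{(1)--(3)}.
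\end{prop}

\begin{proof}
By \eqref{eq:E}, it is enough to show that $H_j=H_0$ for each active window $W_j$ with $j\ge2$.

(1) Here $a=(10^{2k-1})^n$, and every active window is $W_0$ or its reversal.

(2) Here $a=1(01^{e-1})^n$ with $e,n\ge1$. If $e\nmid r$, every active window in question is $W_1$ or its reversal, and $W_1$ is a rotation of $W_0$. If $e\mid r$, only the final window is active, and it is a rotation of $W_0$.

(3) All blocks of $a$ have the same even length $e$. Extend $a$ in both directions by such blocks, and let $W'_j$ be the windows of this infinite word. An active $W'_j$ contains an even number of cuts. This number is $\lfloor r/e\rfloor$ or $\lfloor r/e\rfloor+1$, so it does not depend on $j$. Hence all active $W'_j$ agree up to rotation and the bar. If $W_0$ is not active, it is a rotation of the active window $W'_{-1}$. If $W_{w-r}\ne W'_{w-r}$, then $W_{w-r}$ is a rotation of the active window $W'_{w-r-1}$.
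\end{proof}

The family (4) is treated in Section~\ref{sec:Mae}. Applying the period map to Proposition~\ref{prop:der}, we see that the converse in Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{thm}\label{thm:real}
Let $a$ be an admissible word that begins with $100$ or corresponds to an index \eqref{eq:BB}. If $E_r=0$ for all odd $r$ with $3\le r\le w-2$, then the index of $a$ is listed in Theorem~\ref{thm:main}.
\end{thm}

\section{Proof of Theorem~\ref{thm:real}}
All indices of weight at most $4$ are listed, so we assume $w\ge5$.

\subsection{Basic estimates}
\begin{defn}
For admissible $p$ and arbitrary $q$, define functions on $\Z_{\ge1}$ by
\begin{align*}
\mu_{10}(n)&=\frac1{n^2},&\mu_{p0}(n)&=\frac{\mu_p(n)}n,&\mu_{p1}(n)&=\frac1n\sum_{m\ge n}\mu_p(m),\\
f_{\emptyset}(n)&=1,&f_{0q}(n)&=\frac{f_q(n)}n,&f_{1q}(n)&=\sum_{m\le n}\frac{f_q(m)}m.
\end{align*}
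Put $[p]=\sum_{n\ge2}n\mu_p(n)\in(0,\infty]$.
\end{defn}

By induction, $S(pq)=\sum_n\mu_p(n)f_q(n)$, where $f_q(1)=1$ and $0<f_q(n)<n$ for $n\ge2$. In particular,
\[
f_{0q}\le1\le f_{1q},\qquad 1<S(p0q)<S(p)<S(p1q).
\]
The definitions also give $[p]=[p0]+[p1]$ and
\begin{equation}\label{eq:len}
[10^k]=\zeta(k)-1\quad(k\ge2),\qquad[p10]=S(p1)-S(p),\qquad[p01]=S(p)-S(p0).
\end{equation}
All numerical bounds below come from \eqref{eq:len} and the classical values
\begin{gather*}
\zs(2,\{1\}^k)=(k+1)\zeta(k+2),\qquad\zs(3,1)=1.352904\ldots,\qquad\zs(4,1)=1.13347\ldots,\\
\zs(3,2)=1.26573\ldots,\qquad\zs(3,1,1)=1.45884\ldots,\qquad\zs(3,3)=1.23114\ldots.
\end{gather*}
For example,
\begin{gather*}
[100]<0.645,\qquad[1000]<0.2021,\qquad0.442<[1001]<0.443,\\
[1010]<0.76,\qquad[10001]<0.12,\qquad[100011]<0.069.
\end{gather*}

\begin{lem}\label{lem:diff}
We have $[p0]\le\Delta(p,q)\le[p1]$ and $[p01]\le\sigma(p,q)\le[p10]$. If $f_q\le f_{q'}$, then $\Delta(p,q)\le\Delta(p,q')$. Moreover:
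\begin{enumerate}
\item if $q$ does not begin with $1$, then $\Delta(p,q)\le[p]/2$;
\item if $q$ begins with $1$, then $\sigma(p,q)\ge0.35[p01]+1.29[p011]$.
\end{enumerate}
\end{lem}

\begin{proof}
The recursion for $f_q$ gives
\begin{gather*}
\Delta(p,q)=\sum_{n\ge2}\mu_p(n)\sum_{m<n}\frac{f_q(m)}m,\\
\sigma(p,q)=\sum_{n\ge2}\mu_p(n)\sum_{m<n}\frac{(n-m)f_q(m)}{nm^2}=\sum_{n\ge2}n\mu_{p01}(n)\sum_{m<n}\frac{f_q(m)}{m^2}.
\end{gather*}
Keeping only $m=1$ gives the lower bounds, and $f_q(m)\le m$ gives the upper bounds. For (1), use $f_q\le1$ and $\sum_{m<n}1/m\le n/2$. For (2), use $f_q\ge1$ and $\sum_{m<n}m^{-2}\ge1.64-1.29/n$, which yield $\sigma(p,q)\ge1.64[p01]-1.29[p010]$.
\end{proof}

We fix the constants
\[
\begin{array}{c|cccc}
z&2&3&4&5\\\hline
x_z&0.687&0.593&0.552&0.531\\
\theta_z&2.2&1.46&1.24&1.14.
\end{array}
\]

\begin{lem}\label{lem:ratio}
If $p$ has at least $z$ zeros, where $2\le z\le5$, then $[p]$ is finite and
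\begin{gather*}
[p0]<[p]/2<[p1],\qquad[p1]\le x_z[p],\qquad[p1]\le\theta_z[p0],\\
[p10]\le0.75[p0],\qquad[p10]\le0.3[p],\qquad[p1001]\le0.29[p01].
\end{gather*}
\end{lem}

\begin{proof}
We first claim that $n^{z+1}\mu_p(n)$ is nonincreasing if $p$ has at least $z\ge1$ zeros. Only the step from $p$ to $p1$ needs proof. Put $t(n)=\sum_{m\ge n}\mu_p(m)$ and $u(n)=\sum_{m\ge n}m^{-z-1}$. The hypothesis implies $t(n+1)/t(n)\le u(n+1)/u(n)$. Since
\[
n^zu(n)=\frac1{z!}\int_0^\infty\frac{y^ze^{-y}}{n(1-e^{-y/n})}\,dy
\]
is decreasing, so is $n^zt(n)=n^{z+1}\mu_{p1}(n)$. This proves the claim and the finiteness of $[p]$. The inequality $[p0]<[p]/2$ is clear.

A nondecreasing function $G$ changes sign at most once. So, by the claim, if $\sum_{n\ge2}\mu_p(n)G(n)\le0$ holds for $p=10^z$, it holds for all $p$ with at least $z$ zeros. We apply this to
\[
n-1-x_zn,\qquad\sum_{m=2}^n\frac1m-0.75,\qquad\sum_{m=2}^n\frac{m-1}{m^3}-0.29\Bigl(1-\frac1n\Bigr),
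\]
which are nondecreasing for $n\ge2$. The required inequalities are
\begin{gather*}
\zeta(z)-\zeta(z+1)\le x_z(\zeta(z)-1),\qquad\zs(3,1)-\zeta(3)\le0.75(\zeta(3)-1),\\
\zs(3,2)-\zs(3,3)\le0.29(\zeta(3)-\zeta(4)),
\end{gather*}
and they hold numerically. We obtain $[p1]\le x_z[p]$, $[p10]\le0.75[p0]$ and $[p1001]\le0.29[p01]$. Finally, $x_z/(1-x_z)\le\theta_z$ and $[p10]\le\min\{0.75[p0],[p1]/2\}\le0.3[p]$.
\end{proof}

\begin{lem}\label{lem:tail}
Suppose that $p_J$ has at least $z$ zeros, where $2\le z\le5$, and let $\alpha,\beta\ge0$. If $\varepsilon_j\le\alpha$ when $a_j=0$ and $\varepsilon_j\le\beta$ when $a_j=1$, then
\[
\sum_{j\ge J}\varepsilon_j\Delta_j\le\max\{\alpha,\theta_z\beta\}[p_J].
\]
\end{lem}

\begin{proof}
We have $\Delta_j\le[p_j1]\le\theta_z[p_j0]$, and $\sum_{j\ge J}[p_j\bar a_j]\le[p_J]$ by telescoping.
\end{proof}

These three lemmas will be used without further reference.

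\subsection{The equation $E_3=0$}
In this subsection $r=3$ and $a$ begins with $100$. Write \eqref{eq:E} with $C=H_0$ as
\[
E_3=T_2+\gamma S(p_{w-3}),\qquad T_j=\sum_{i=j}^{w-4}d_i\Delta_i,\qquad\gamma=H_{w-3}-H_0.
\]
Put $d_i=0$ for $i>w-4$. For $i\le w-4$, the coefficient $d_i$ vanishes unless $W_i$ is active, in which case it is given by
\[
\begin{array}{c|cccccccc}
W_i&0101&1010&0011&1100&0001&0111&1000&1110\\\hline
a=1000\cdots&2&-2&-1&1&0&0&0&0\\
a=1001\cdots&3&-3&0&0&1&1&-1&-1.
\end{array}
\]

\begin{lem}\label{lem:176}
Let $a=1001\cdots$, $j\ge3$ and $a_ja_{j+1}=10$. Then $T_j\ge-1.76[p_j]$. If $d_j\ne-3$, then $T_j\ge-1.32[p_j]$.
\end{lem}

\begin{proof}
Put $p=p_j$, and note that $d_i<0$ only if $a_i=1$. We use descending induction on $j$, and may assume $j\le w-4$. If $W_j$ begins with $100$, then
\[
-T_j\le[p1]+3\theta_4[p100]\le1.25[p].
\]
If $W_j=1011$, then $-T_j\le3\theta_3[p10]\le1.32[p]$.

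Let $W_j=1010$. If it is followed in $a$ by a $1$, the first two terms add up to $-3\sigma(p,q)$ for some $q$, and so $-T_j\le(3+1.76)[p10]\le1.43[p]$. Otherwise $\Delta_j\le[p]/2$. Distinguishing between $d_{j+2}=-1$ and $d_{j+2}=0$, we get
\[
-T_j\le1.5[p]+\max\bigl\{[p101]+3\theta_5[p101000],\ 3\theta_5[p10100]\bigr\}\le1.5[p]+1.43[p101].
\]
This is at most $1.76[p]$ because $[p101]\le0.3x_3[p]$.
\end{proof}

\begin{lem}\label{lem:sign}
If $d_j\ne0$ and $W_j\ne0001,1110$, then $d_jT_j>0$.
\end{lem}

\begin{proof}
Put $p=p_j$. If $a_j=1$, then $p$ has at least two zeros, and at least three when $a=1000\cdots$.

\emph{Case $W_j=0101$ or $1010$.} Group in pairs the terms given by the consecutive alternating windows starting at $j$. Each pair, and a possible last single term, has the sign of $d_j$. Their total has absolute value at least $|d_j|[p01]$. Any later term of the opposite sign has index at least $j+3$. These terms have total absolute value at most
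\[
|d_j|\theta_3[p010]<|d_j|[p01]\quad\text{or}\quad|d_j|[p101]\le0.75x_3|d_j|[p0]<|d_j|[p01],
\]
respectively.

\emph{Case $W_j=0011$.} Here $a=1000\cdots$, and $T_j\le-[p0]+2[p00]<0$.

\emph{Case $W_j=1100$.} Again $a=1000\cdots$. At most one of the next three terms is negative, and it is at least $-[p111]$. Therefore
\[
T_j\ge[p0]-[p111]-2\theta_5[p1100]\ge[p0]-1.07[p11]\ge(1-1.07x_3\theta_3)[p0]>0.
\]

In the two remaining cases, $a=1001\cdots$. Let $i$ be the least index greater than $j$ with $d_i\ne0$; if there is none, we are done.

\emph{Case $W_j=0111$.} Then $W_i=1110$ and $d_{i+1}=0$. With $e=i-j$ and $q=a_{i+4}\cdots a_{w-1}$, we have
\[
T_j=S(p1^e0q)-S(p01^eq)+T_{i+2}.
\]
The difference is a sum of $e$ values of $\sigma$, and it is at least $[p01]$. Now apply Lemma~\ref{lem:176} to $T_{i+2}$. If $e\ge2$, then $T_j\ge(1-1.76x_2^2)[p01]>0$. If $e=1$ and $d_{i+2}\ne-3$, then $T_j\ge(1-1.32x_2)[p01]>0$. If $e=1$ and $d_{i+2}=-3$, then $q$ begins with $1$, and so
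\[
T_j\ge0.35[p01]+(1.29-1.76)[p011]\ge(0.35-0.47x_2)[p01]>0.
\]

\emph{Case $W_j=1000$.} Then $W_i=0001$. If $i\ge j+2$, then
\[
T_j\le-[p0]+[p101]+3[p1000]\le-[p0]+1.25[p10]<0.
\]
Let $i=j+1$. Then $d_{j+2}=0$ and $T_j\le-[p01]+T_{j+3}$. Put $u=[p1001]$, so that $[p1000]\le u\le0.29[p01]$. It suffices to show that $T_{j+3}\le3.41u$.

If $d_{j+3}\le1$, then $T_{j+3}\le u+3[p10001]\le2.6u$. If $d_{j+3}=3$, we need $T_{j+4}\le0.41u$. This follows from the first case if $d_{j+4}=-3$. Otherwise we may assume $W_{j+4}=1011$. Distinguishing between $a_{j+8}=1$ and $a_{j+8}=0$, we get
\[
T_{j+4}\le\max\bigl\{[p100011]+3[p100010111],\ 3[p10001011]\bigr\}\le(x_5^2+1.5x_5^4)u<0.41u.\qedhere
\]
\end{proof}

The first nonzero $d_j$ never comes from $0001$ or $1110$, because such a window is preceded by $1000$ or $0111$. Lemma~\ref{lem:sign} therefore determines the sign of $T_2$.

\begin{prop}\label{prop:three}
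Under the hypothesis of Theorem~\ref{thm:real}, we have $\gamma=0$ and $d_j=0$ for all $j$.
\end{prop}

\begin{proof}
By the preceding observation, it suffices to show that $\gamma=0$. Suppose not, and put $S'=S(p_{w-3})$.

If $a=1001\cdots$, then $\gamma\ge1$ and so $T_2<0$. The first nonzero $d_j$ then comes from $1000$ or $1010$, and $w\ge7$. Lemma~\ref{lem:176} gives $-T_2\le1.76[100]<\zeta(3)<S'$, a contradiction.

Let $a=1000\cdots$, so that $\gamma\in\{-1,2\}$. Suppose first that $d_2=0$. Then $-T_2\le[1001]+2\theta_3[1000]<2$, which excludes $\gamma=2$. If $d_3\ne2$, then $T_2\le2[1000]<1$. If $d_3=2$, then either $d_4=-2$ and $T_4<0$, or $d_4=d_5=0$. In both cases
\[
T_2\le2[1001]+2[100010]<1.01<\zeta(4)\le S'.
\]
This excludes $\gamma=-1$.

It remains to treat $a=100011q$. Here $T_2<0$, so $\gamma=2$; that is, $a$ ends with $010$ or $101$. Hence $w\ge8$, $\zeta(4)<S'<\zeta(3)$, and
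\[
2.16<\Delta(10,q)-T_4<2.41.
\]
On the other hand, the middle expression is
\begin{align*}
&\text{at most }\Delta(10,\emptyset)+2\theta_3[1000]<1.8&&\text{if }q=0\cdots,\\
&\text{at most }\Delta(10,1)+2\theta_3[100011]<2.1&&\text{if }q=10\cdots,\\
&\text{at least }\Delta(10,11)-2[100011]>2.5&&\text{if }q=111\cdots.
\end{align*}
Therefore $a=100011110\cdots$ and $w\ge10$.

For this word we use \eqref{eq:E} with $r=5$ and $C=-1$. We have $H_0=1$, and the terms with $j=2,3,4$ vanish. Thus
\[
E_5=-2S_1+U+(H_{w-5}+1)S(p_{w-5}),
\]
where $U$ is the sum over $5\le j\le w-6$. Here $S_1=S(1010\cdots)$ lies between $\zeta(2)$ and $2\zeta(3)$, and $S(p_{w-5})\ge\zs(4,1)$. The coefficients in $U$ have absolute value at most $7$. The one for $j=5$ is at least $-5$, and the one for $j=6$ is nonnegative. Hence
\[
-0.77<-5[100011]-7\theta_3[1000111]\le U\le7\theta_3[10001]<1.23.
\]
Up to the bar, the final window is $000101$, $010101$, $100100$ or $110100$. In the first two cases $E_5>-4.81-0.77+5.66>0$. In the last two, $E_5<-3.28+1.23<0$. This contradicts $E_5=0$.
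\end{proof}

\subsection{Words beginning with $1001$}
By Proposition~\ref{prop:three}, all blocks of $a$ have length $2$ or $3$, and the first and last have length $2$. If all have length $2$, the index is $(\{3,1\}^n)$ or $(\{3,1\}^n,2)$. Assume that some block has length $3$, so that $w\ge7$, and take $r=5$.

Every active window contains exactly two cuts. Its value of $H$ is $-3/2$ or $-6$, according as the block between them has length $2$ or $3$. The final window has value $-3/2$, and $H_0$ is $-3/2$ or $-6$ according to the length of the second block. A block of length $3$ starting at position $P$ is enclosed by $W_{P-2}$ and $W_{P-1}$. Hence \eqref{eq:E} with $C=-3/2$ reads
\[
\tfrac29E_5=\varepsilon S_1+\sum_J\pm\sigma(p_J,q_J).
\]
Here $\varepsilon=1$ if the second block has length $3$ and $\varepsilon=0$ otherwise, and $J=P-2$ runs over the later blocks of length $3$.

These $J$ differ by at least $3$, and any three consecutive letters of $a$ include a zero. So, for $J_0\ge3$, the terms with $J\ge J_0$ have total absolute value at most
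\[
\frac{0.3[p_{J_0}]}{1-x_2^2/2}\le0.4[p_{J_0}].
\]
If $\varepsilon=1$, all $J$ are at least $3$, and $E_5>0$. If $\varepsilon=0$, let $J$ be the least index and put $p=p_J$. The first term has absolute value at least $[p01]$. Since $p_{J+3}$ is $p011$ or $p100$, we have $[p_{J+3}]\le[p01]$, and the other terms cannot cancel the first. In both cases $E_5\ne0$, a contradiction.

\subsection{Words beginning with $1000$}
By Proposition~\ref{prop:three}, none of the windows $W_j$ with $j\ge2$ for $r=3$ is $0011$ or $0101$. Hence all entries of $\ve{k}=(k_1,\ldots,k_n)$ are at least $3$, and $k_1\ge4$. We may assume $n\ge2$. Let $\kappa$ be the least entry, and let $r\le w-2$ be odd with $\kappa\le r\le2\kappa-1$. Put
\[
M_i=\zs(k_1,\ldots,k_{i-1},k_i+k_{i+1}-r,k_{i+2},\ldots,k_n),\qquad N_i=M_{i-1}-M_i.
\]
Put also $h_i=(-1)^{k_i}\binom{r-1}{k_i-1}$, except that $h_n=0$ if $k_n=r$.

\begin{lem}\label{lem:entries}
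We have
\[
E_r=\sum_{1<i<n}(h_i-h_1)N_i+(h_n-h_1)M_{n-1},
\]
where terms with coefficient zero are omitted. If $M_1$ converges, this equals $-h_1M_1+\sum_{1<i<n}h_iN_i+h_nM_{n-1}$.
\end{lem}

\begin{proof}
The ones of $a$ are at the positions $P_i=k_1+\cdots+k_{i-1}$, and no window contains three ones. By Lemma~\ref{lem:values}(1), we have $H_0=h_1$ and $H_{w-r}=h_n$. If $1<i<n$ and $k_i\le r$, then $H_j=h_i$ for $P_{i+1}-r\le j\le P_i$, and the sum of $S_{j-1}-S_j$ over this range is $N_i$. All other windows have $H_j=0$. Summation by parts gives the result.
\end{proof}

The word of $M_i$ is obtained from that of $M_{i-1}$ by moving a single $1$ across zeros, from position $P_{i+1}-r$ to position $P_i$. Put $J_i=\min\{P_i,P_{i+1}-r\}$. Then $N_i$ has the sign of $r-k_i$, and
\[
[p_{J_i}01]\le|N_i|\le[p_{J_i}]/2\qquad\text{if }k_i\ne r.
\]
We have $J_{i+1}-J_i\ge\kappa$, with strict inequality if $k_i>r$. Any $\kappa$ consecutive letters include at most one $1$. Hence, for $J\ge3$,
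\begin{equation}\label{eq:decay}
[p_{J+\kappa}]\le1.2\cdot2^{-\kappa}[p_J],\qquad\sum_{J_i\ge J}|N_i|\le0.6[p_J].
\end{equation}

\begin{lem}
If $\kappa$ is even, then all entries are equal to $\kappa$.
\end{lem}

\begin{proof}
Take $r=\kappa+1$. If $k_1\ne\kappa$, all terms in the second form of Lemma~\ref{lem:entries} are nonnegative, and an entry $\kappa$ gives a positive one. So $k_1=\kappa$. In the first form, the sum is now $-\kappa\sum_{k_i>r}N_i$, which lies between $0$ and $0.6\kappa[1000]<\kappa$. The last term is less than $-\kappa$ unless $k_n=\kappa$. Therefore $k_n=\kappa$ and no entry exceeds $\kappa+1$.

If an entry $\kappa+1$ occurs, take $r=\kappa+3\le2\kappa-1$. Then $E_r$ is a nonzero multiple of $\sum_{k_i=\kappa+1}N_i>0$, a contradiction.
\end{proof}

\begin{lem}
The number $\kappa$ is not odd.
\end{lem}

\begin{proof}
Suppose that it is. If $k_1=\kappa$, then $E_\kappa=M_1>0$; so $k_1>\kappa$. Take $r=\kappa+2$ and put $B=\kappa(\kappa+1)/2$. For $i<n$, the entries $\kappa,\kappa+1,\kappa+2$ give $h_i=-B,\kappa+1,-1$, and larger entries give $0$. Moreover, $h_n\in\{-B,\kappa+1,0\}$.

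\emph{Case $h_n=h_1$.} Then $h_1\in\{0,\kappa+1\}$, and the entry $\kappa$ gives a nonzero term in the first form of Lemma~\ref{lem:entries}. Let $i$ be the index of the first nonzero term, and put $p=p_{J_i}$. In absolute value, the ratio of any later coefficient to $h_i-h_1$ is at most $1$, $\kappa/2$ or $(\kappa+2)/2$, according as $k_i=\kappa$, $k_i=\kappa+1$ or $k_i>r$. In the last case the larger gap $J_{i+1}-J_i$ supplies a further factor $x_3$, and $x_3(\kappa+2)\le\kappa$. If $J_i\ge3$, then by \eqref{eq:decay} the later terms total at most $|h_i-h_1|$ times
\[
0.36\kappa2^{-\kappa}[p]\le0.135[p]<\tfrac12(1-x_2)[p]\le|N_i|.
\]
If $J_i=2$, then $k_i=\kappa=3$, and we use $0.6[p_5]<[1001]\le|N_i|$ instead. Thus $E_r\ne0$.

In the remaining cases we use the second form of Lemma~\ref{lem:entries}.

\emph{Case $h_n\ne h_1$ and $k_1=\kappa+1$.} Then $h_n\le0$, and the only positive terms come from entries $\kappa+1$. Hence $E_r\le(\kappa+1)(-M_1+0.6[100])<0$.

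\emph{Case $h_n\ne h_1$ and $k_1\ge\kappa+2$.} Then $0\le-h_1M_1<\zeta(2)$ and
\[
\sum_{1<i<n}|h_iN_i|\le0.6B(\zeta(\kappa-1)-1).
\]
This bound is less than $2.4$ for $\kappa=3$ and less than $1$ for $\kappa\ge5$. Hence $E_r\ne0$, except possibly when $\kappa=3$, $k_1=5$ and $h_n=0$.

In that situation, if $k_2\ne3$, then $E_5\ge1-3.6[p_7]>0$. Otherwise let $t$ be maximal with $k_2=\cdots=k_t=3$. Then $t<n$ and
\[
E_5\ge6M_t-5M_1-3.6[p_{10}].
\]
Here $M_t>\zeta(5)$ and $[p_{10}]<0.005$. As all entries in $M_1$ are at least $3$,
\[
M_1\le\prod_{m\ge2}(1-m^{-3})^{-1}=\frac{3\pi}{\cosh(\sqrt3\pi/2)}<1.236.
\]
So $E_5>6.22-6.18-0.02>0$. Every case contradicts $E_r=0$.
\end{proof}

This proves Theorem~\ref{thm:real} for all words beginning with $100$.

\subsection{The terms of the Bowman-Bradley sums}
Let $a$ correspond to \eqref{eq:BB}. Its blocks have lengths $2m_0+2,\ldots,2m_{2n-1}+2$, followed by $2m_{2n}$ if $m_{2n}>0$. We must show that these lengths are equal. We may assume $n\ge1$ and, by what has been proved, $m_0\ge1$.

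Let $\kappa$ be the least block length and take $r=\kappa+1$. An active window is either alternating or a block of length $\kappa$ with one letter added on each side. By Lemma~\ref{lem:values}(3), the two types have different values of $H$. The value $H_0$ is that of the second type if the first block has length $\kappa$, and that of the first type otherwise. So \eqref{eq:E} gives
\[
\sum_j(-1)^{a_j}\Delta_j+\varepsilon S(p_{w-r})=0,\qquad\varepsilon\in\{0,1\},
\]
where $j$ runs over the active nonfinal windows with $H_j\ne H_0$. The negative terms have $j\ge5$, and their total absolute value is at most $\theta_2x_2[1010]<\zeta(2)<S(p_{w-r})$. Hence $\varepsilon=0$. If the blocks are not all equal, the sum is nonempty. Let $j$ be its least index and put $p=p_j$.

Suppose that the first block is longer than $\kappa$. The indices in the sum are then positions just before blocks of length $\kappa$. They differ by at least $2$, and $a_j=a_{j+1}$. The terms of sign opposite to the first total at most $\theta_3[p00]$ if $a_j=0$, and at most $[p11]\le x_3\theta_3[p0]$ if $a_j=1$. Both bounds are less than $[p0]\le\Delta_j$, a contradiction.

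Suppose that the first block has length $\kappa\ge4$. Then $j$ is the start of a block of length at least $6$. Pairing the terms from this block as in Lemma~\ref{lem:sign}, we see that their total has absolute value at least $[p01]$. All later terms total at most
\[
\theta_2[p_{j+6}]\le0.09\theta_2[p0]<[p01],
\]
again a contradiction. This completes the proof of Theorem~\ref{thm:real}.

\section{Proof of Theorem~\ref{thm:Mae}}\label{sec:Mae}
\subsection{The derivations in matrix form}
Extend $Z$ to all nonempty sequences of positive integers by $Z(\ve{e})=S(1\,01^{e_1-1}\cdots01^{e_n-1})$, and define $Z^{\mot}$ in the same way. For a matrix series $R=\sum_{e\ge1}R_es^{-e}$, put
\[
Z_w(R)=\sum_{e_1+\cdots+e_n=w-1}Z^{\mot}(e_1,\ldots,e_n)R_{e_1}\cdots R_{e_n}.
\]

Suppose that $R=Q(s-A)^{-1}P$ for constant matrices $A,P,Q$. For a word $b$, let $M(b)$ be the product obtained by substituting $PQ$ for $0$ and $A$ for $1$. Then $Z_w(R)=\sum_aS^{\mot}(a)\,QM(a_2\cdots a_{w-1})P$. Put
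\[
\Psi=\sum_bc(b)M(b),\qquad\Gamma=\sum_{b'}c(0b')\,QM(b')P,
\]
where $b$ and $b'$ run over the words of lengths $r$ and $r-1$.

\begin{lem}\label{lem:matrix}
For $w\ge r+2$, the matrix $\partial_rZ_w(R)$ is the first-order variation of $Z_{w-r}(R)$ under
\[
\delta A=0,\qquad\delta P=-\Psi P+P\Gamma,\qquad\delta Q=Q\Psi-\Gamma Q.
\]
Moreover, the image of $\delta P$ is contained in that of $A$.
\end{lem}

\begin{proof}
Put $K_x=\sum_bH(xb)M(b)$ for $x\in\{0,1\}$, so that $K_1-K_0=\Psi$. Using Proposition~\ref{prop:der}, we collect the coefficient of $S^{\mot}(a)$ for an admissible word $a$ of length $w-r$. It is a sum over all insertions of a word $b$ into $a$.

For $i\ge1$, insertion between $a_i$ and $a_{i+1}$ contributes the factor $K_{a_{i+1}}-K_{a_i}$. Insertion after the last letter $x$ replaces $P$ by $(K_0-K_x)P+P\Gamma$. Insertion between $a_0$ and $a_1$ requires $b$ to begin with $0$, and it replaces $Q$ by $-\Gamma Q$. The total is the variation of $QM(a_2a_3\cdots)P$ under
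\[
\delta A=K_1A-AK_1,\qquad\delta P=K_0P+P\Gamma,\qquad\delta Q=-QK_0-\Gamma Q.
\]
Infinitesimal conjugation by $K_1$ does not change this product, and subtracting it gives the stated variation. Finally, $P\Gamma$ cancels the terms of $-\Psi P$ in which $b$ begins with $0$.
\end{proof}

\subsection{An orthogonal system}
We work over $\Lambda=\Q[t_2,t_4]$. Put
\[
D=s^4-t_2s^2-t_4,\qquad R=\begin{pmatrix}0&s/D\\1/(sD)&0\end{pmatrix}.
\]

\begin{prop}\label{prop:orth}
The $(1,2)$ entry of $Z_w(R)$ lies in $\Lambda\zeta^{\mot}(w)$.
\end{prop}

\begin{proof}
Let $V=\Lambda[s]/(sD)\oplus\Lambda[s]/(D)$, and let $v_1,v_2$ be the elements $1$ of the two summands. Make the summands orthogonal, and define $\langle u,v\rangle$ on them as the coefficient of $s^{-1}$ at infinity in
\[
-\frac{u(-s)v(s)}{sD}\qquad\text{and}\qquad\frac{s\,u(-s)v(s)}{D},
\]
respectively. This form is symmetric, and multiplication by $s$ is a skew operator $A$. Let $P$ have the columns $v_1,v_2$, and let $Q$ have the rows $\langle v_2,\cdot\rangle$ and $-\langle v_1,\cdot\rangle$. Then $PQ$ is skew, and $R=QGP$ with $G=(s-A)^{-1}$. The variation in Lemma~\ref{lem:matrix} is
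\[
\delta R=Q(\Psi G-G\Psi)P+R\Gamma-\Gamma R.
\]
It has the following four properties.
\begin{enumerate}
\item Its off-diagonal entries are odd, and $\delta R_{22}(s)=\delta R_{11}(-s)$. Indeed, $\Psi$ is skew because $r$ is odd and $c$ is invariant under reversal. Thus the adjoint of $Y(s)=\Psi G-G\Psi$ is $-Y(-s)$, which gives the assertion for $QYP$. It is clear for $R\Gamma-\Gamma R$.
\item Its diagonal entries are odd and its off-diagonal entries are even. Indeed, $\delta R_e$ is a linear combination of products $R_{e_1}\cdots R_{e_n}$ with $e_1+\cdots+e_n=e+r$. In a nonzero product every $e_i$ is odd and every factor is off-diagonal.
\item Its coefficient of $s^{-1}$ vanishes, since this coefficient is $QP\Gamma-\Gamma QP$ and $QP=0$.
\item Its second column becomes polynomial on multiplication by $D$. Indeed, this column is $(\delta Q)Gv_2+QG\,\delta v_2$, where $\delta v_2\in AV$, and $D(A)$ kills both $v_2$ and $AV$.
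\end{enumerate}
By (1) and (2), we have $\delta R=u(s)\operatorname{diag}(1,-1)$ with $u$ odd. By (3) and (4), we have $u=\xi s/D$ for some $\xi\in\Lambda$. This means that
\[
\delta R=RX-XR,\qquad X=\begin{pmatrix}0&0\\\xi&0\end{pmatrix}.
\]
Consequently $\partial_rZ_w(R)=Z_{w-r}(R)X-XZ_{w-r}(R)$, whose $(1,2)$ entry is zero. Brown's criterion now applies.
\end{proof}

Setting $t_2=t_4=0$ gives $Z^{\mot}(3,\{5,3\}^n)\in\Q\zeta^{\mot}(8n+4)$. This is the family (4), so Theorem~\ref{thm:main} is proved.

\begin{proof}[Proof of Theorem~\ref{thm:Mae}]
Let $\bar*$ be the harmonic product for MZSVs, so that $(a)\mathbin{\bar*}(b)=(a,b)+(b,a)-(a+b)$. The linear part of Kawashima's relation~\cite{Kaw} states that $Z(\ve{e}\mathbin{\bar*}\ve{e}')=0$ for all nonempty $\ve{e}$ and $\ve{e}'$; see also~\cite{HIMS}. In terms of generating series, it says that
\[
Z_w(\rho+R-\rho R)=Z_w(\rho)+Z_w(R)
\]
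holds after applying the period map, for every scalar series $\rho$ without constant term. Take $\rho=t_2s^{-2}+t_4s^{-4}$. Then
\[
\rho+R-\rho R=\begin{pmatrix}t_2s^{-2}+t_4s^{-4}&s^{-3}\\s^{-5}&t_2s^{-2}+t_4s^{-4}\end{pmatrix}.
\]
For $w=2l+4m+8n+4$, the coefficient of $t_2^lt_4^m$ in the $(1,2)$ entry of the left-hand side is the sum in Theorem~\ref{thm:Mae}. By Proposition~\ref{prop:orth}, it lies in $\Q\zeta(w)=\Q\pi^w$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBB} J. M. Borwein, D. M. Bradley and D. J. Broadhurst, \emph{Evaluations of $k$-fold Euler/Zagier sums: a compendium of results for arbitrary $k$}, Electron. J. Combin. \textbf{4} (1997), no.~2, R5.
\bibitem{BowBra} D. Bowman and D. M. Bradley, \emph{The algebra and combinatorics of shuffles and multiple zeta values}, J. Combin. Theory Ser. A \textbf{97} (2002), 43--61.
\bibitem{Bro} F. Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. \textbf{175} (2012), 949--976.
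\bibitem{Cha} S. Charlton, \emph{The alternating block decomposition of iterated integrals, and cyclic insertion on multiple zeta values}, arXiv:1703.03784.
\bibitem{Dri} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.
\bibitem{Gla} C. Glanois, \emph{Unramified Euler sums and Hoffman $\star$ basis}, arXiv:1603.05178.
\bibitem{HIMS} M. Hirose, K. Imatomi, H. Murahara and S. Saito, \emph{Ohno type relations for classical and finite multiple zeta-star values}, arXiv:1806.09299.
\bibitem{HMO} M. Hirose, H. Murahara and T. Onozuka, \emph{Multiple zeta-star values for indices of infinite length}, arXiv:2309.09201.
\bibitem{HS} M. Hirose and N. Sato, \emph{Block shuffle identities for multiple zeta values}, arXiv:2206.03458.
\bibitem{Hof} M. E. Hoffman, \emph{Multiple harmonic series}, Pacific J. Math. \textbf{152} (1992), 275--290.
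\bibitem{ITTW} K. Imatomi, T. Tanaka, K. Tasaka and N. Wakabayashi, \emph{On some combinations of multiple zeta-star values}, arXiv:0912.1951.
\bibitem{Kaw} G. Kawashima, \emph{A class of relations among multiple zeta values}, J. Number Theory \textbf{129} (2009), 755--788.
\bibitem{KST} H. Kondo, S. Saito and T. Tanaka, \emph{The Bowman-Bradley theorem for multiple zeta-star values}, J. Number Theory \textbf{132} (2012), 1984--2002.
\bibitem{Li} J. Li, \emph{The topology of the set of multiple zeta-star values}, arXiv:2309.07569.
\bibitem{Mae} T. Maesaka, \emph{On evaluations of multiple zeta-star values of Bowman-Bradley type}, slides of a talk at the second Kindai workshop, Kindai University.
\bibitem{Mun} S. Muneta, \emph{On some explicit evaluations of multiple zeta-star values}, arXiv:0710.3219.
\bibitem{OW} Y. Ohno and N. Wakabayashi, \emph{Cyclic sum of multiple zeta values}, Acta Arith. \textbf{123} (2006), 289--295.
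\bibitem{Zag} D. Zagier, \emph{Evaluation of the multiple zeta values $\zeta(2,\ldots,2,3,2,\ldots,2)$}, Ann. of Math. \textbf{175} (2012), 977--1000.
\bibitem{Zhao} J. Zhao, \emph{Identity families of multiple harmonic sums and multiple zeta star values}, J. Math. Soc. Japan \textbf{68} (2016), 1669--1694.
\bibitem{Zlo} S. A. Zlobin, \emph{Generating functions for the values of a multiple zeta function}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (2005), no.~2, 55--59.
\end{thebibliography}
\end{document}
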